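\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\acts}{\curvearrowright}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Min}{Min}

\begin{document}

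\title{Automorphisms of splittings of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the outer automorphisms of an arbitrary CAT(0) group that act as conjugations on the vertex groups of a splitting. If the vertex groups are finitely generated, we show that these automorphisms form a group of type $F_\infty$, that each of them grows either polynomially or exponentially, and that its stretch factor is a weak Perron number. Nothing is assumed on the edge groups.

As a consequence, the modular group of any one-ended, torsion-free CAT(0) group is of type $F_\infty$. We also show that, under a Dehn twist of a CAT(0) group, the length of each conjugacy class is bounded or grows exactly linearly.
\end{abstract}

\maketitle

\section{Introduction}

Rips and Sela showed that automorphisms of hyperbolic groups are governed by splittings \cite{RS94,RS97}. How much of their theory survives in non-positive curvature was asked by Swarup for CAT(0) groups \cite[Q2.1]{BesQ}, and by Rips for cubulated groups \cite[p.\,826]{Sela}. The best answers so far concern the compact special groups of Haglund and Wise. For such a group $G$, Fioravanti proved that every automorphism grows polynomially or exponentially, with a weak Perron stretch factor \cite{Fio25}. He then proved that $\Out(G)$ is finitely generated, as is the subgroup acting by conjugations on any finite family of finitely generated subgroups \cite{Fio26}.

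These proofs use properties that a special group inherits from an ambient right-angled Artin group, such as a bound on the length of chains of centralisers and the separability of convex subgroups. Neither is available in general: CAT(0) groups can be simple \cite{BM00}, and the groups of \cite{LM21} contain infinite chains of centralisers. In this article we show that the part of the theory that concerns a single splitting can do without them, and holds for \emph{all} CAT(0) groups.

By a \emph{splitting} of $G$ we mean a cocompact action without inversions on a simplicial tree $T$. We write
\[ \mc{A}(T)\leq\Out(G) \]
for the group of outer classes of automorphisms whose restriction to each vertex-stabiliser of $T$ is a conjugation by an element of $G$. This group contains the Dehn twists of $T$, but it is usually much larger, because its elements need not preserve $T$. If $G$ is free and $T$ is a Cayley tree, then $\mc{A}(T)$ is the whole of $\Out(G)$. Outside non-positive curvature, $\mc{A}(T)$ can be wild. For the standard splitting of $BS(2,4)$, it has finite index in $\Out(BS(2,4))$, which is not finitely generated \cite{CL83}.

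\begin{thmintro}\label{thm:A}
Let $G$ be a CAT(0) group and let $T$ be a splitting of $G$ with finitely generated vertex groups. Then $\mc{A}(T)$ is of type $F_\infty$. In particular, it is finitely presented.
\end{thmintro}

The action on $T$ need not be small or acylindrical, and the vertex groups may be distorted or infinitely presented. Centralisers of edge groups within vertex groups may even be infinitely generated (Example~\ref{ex:twists}).

Results of this kind go back to Fouxe-Rabinovitch for free products \cite{FR40,GL07a}. Stronger ones are known for toral relatively hyperbolic groups \cite{GL16}, and finiteness properties for certain HNN extensions of abelian groups are obtained in \cite{AHV}. For special groups, finite generation of $\mc{A}(T)$ is contained in \cite{Fio26}.

Next, we describe growth. We denote by $\|g\|$ the least word length of a conjugate of $g$, and we write $a_n\preceq b_n$ if $a_n\leq Cb_n$ for some constant $C$ and all $n\geq 1$. The \emph{stretch factor} of $\phi\in\Out(G)$ is $\sup_g\limsup_n\|\phi^n(g)\|^{1/n}$. A \emph{weak Perron number} is a real algebraic integer $\lambda\geq 1$ whose Galois conjugates have modulus at most $\lambda$. The following is the analogue of \cite[Theorem~A]{Fio25} in our setting.

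\begin{thmintro}\label{thm:B}
Let $G$ and $T$ be as in Theorem~\ref{thm:A}. Let $\phi\in\mc{A}(T)$ have stretch factor $\lambda$.
\begin{enumerate}
\item The number $\lambda$ is a weak Perron number.
\item There is $p\in\N$ such that $\|\phi^n(g)\|\preceq n^p\lambda^n$ for all $g\in G$. In particular, if $\lambda=1$, then $\phi$ grows at most polynomially.
\item If $\lambda>1$, then $\|\phi^n(g)\|\succeq\lambda^n$ for some element $g$ of a centraliser in $G$ that is a central extension of a nontrivial free product.
\end{enumerate}
\end{thmintro}

For Dehn twists we can determine the growth of every conjugacy class. The case of free groups is classical, see \cite{CL95}.

\begin{thmintro}\label{thm:C}
Let $\phi$ be a Dehn twist of an arbitrary splitting of a CAT(0) group $G$. For every $g\in G$, the sequence $\|\phi^n(g)\|$ is either bounded or satisfies $n\preceq\|\phi^n(g)\|\preceq n$.
\end{thmintro}

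We give two applications of Theorem~\ref{thm:A}. Call a subgroup of $G$ \emph{universally elliptic} if it is elliptic in all splittings of $G$ over cyclic subgroups. The \emph{modular group} $\Mod(G)\lhd\Out(G)$ consists of the outer automorphisms that act as a conjugation on each universally elliptic subgroup. It contains all Dehn twists of all cyclic splittings of $G$.

\begin{corintro}\label{cor:D}
Let $G$ be a CAT(0) group.
\begin{enumerate}
\item If $G$ is one-ended and torsion-free, then $\Mod(G)$ is of type $F_\infty$.
\item Suppose that $G$ has a splitting in which each vertex group has property~(FA), has finite outer automorphism group, and properly contains its incident edge groups. Then $\Out(G)$ is of type $F_\infty$, and all its elements satisfy the conclusions of Theorem~\ref{thm:B}(1) and (2).
\end{enumerate}
\end{corintro}

These results fall short of the main open problem. We were not able to decide whether $\Out(G)$ is finitely generated for every CAT(0) group, or for every cocompactly cubulated group. Nor do they contain the theorems of \cite{Fio25,Fio26}, which treat all automorphisms of a narrower class of groups. Further ideas are certainly required, since there are CAT(0) groups with infinite outer automorphism group and no nontrivial Dehn twists; see the discussion of examples of Italiano--Martelli--Migliorini and of Martelli in \cite{Fio26}.

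\smallskip
{\bf On the proofs.}
The usual way to study $\mc{A}(T)$ is through its action on the deformation space of $T$ \cite{For02,GL07b}. In our generality it is not clear that this action is cocompact, and the groups of twists that appear in its stabilisers need not be finitely generated. The shortening argument is not available either, as we have no control on limiting $\R$--trees.

Instead, we compute the group directly. After adding basepoints, an element of $\mc{A}(T)$ multiplies each edge of the graph of groups by an element of the centraliser of its edge group. This centraliser is taken in the whole of $G$, so it is a CAT(0) group however bad the vertex groups are. The difficulty is to decide which such substitutions are invertible. To this end we order the edges by their centralisers and, when these agree, by their distance from the core of the centraliser in $T$. This relation has no cycles because a centraliser is never conjugate to a proper subgroup of itself. That fact is our only substitute for the chain conditions of special groups.

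With respect to this order, all substitutions are block triangular. A diagonal block contributes either a centraliser or, up to finite index and an abelian kernel, a group of automorphisms of a free product. Theorems~\ref{thm:A} and~\ref{thm:B} follow one block at a time. The resulting series is reminiscent of the one found by Day and Wade for right-angled Artin groups \cite{DW19}, and our blocks are related to the cylinders of Guirardel and Levitt \cite{GL11}. Theorem~\ref{thm:C} is independent, and comes from the convexity of the CAT(0) metric.

\smallskip
{\bf Structure of paper.}
Section~\ref{sect:prelims} collects background. Section~\ref{sect:blocks} orders the edges of a splitting and describes the blocks. Theorem~\ref{thm:A} and Corollary~\ref{cor:D} are proved in Section~\ref{sect:finiteness}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sect:growth}.

\section{Preliminaries}\label{sect:prelims}

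\subsection{CAT(0) groups and their centralisers}

Throughout, $G$ acts properly and cocompactly by isometries on a proper CAT(0) space $X$. We use the following standard facts.
\begin{itemize}
\item The group $G$ is of type $F_\infty$ \cite{Alo92}, and its solvable subgroups are finitely generated \cite[II.7.8]{BH99}.
\item Every $g\in G$ is semisimple. Hence $1+\|g\|$ is bi-Lipschitz equivalent to $1+\ell_X(g)$, where $\ell_X$ denotes translation length.
\item Type $F_\infty$ is a commensurability invariant. It passes to retracts, to extensions, and to quotients by normal subgroups of type $F_\infty$ \cite[Section~7.2]{Geo08}.
\end{itemize}
We write $Z_G(C)$ for centralisers and $Z(C)$ for centres. Part~(1) of the next lemma is well known, see \cite{Rua01}.

\begin{lem}\label{lem:centralisers}
Let $C\leq G$ be finitely generated and set $K:=Z_G(C)$.
\begin{enumerate}
\item The group $K$ acts cocompactly on a nonempty closed convex subset $\Omega\subseteq X$. In particular, $K$ is of type $F_\infty$.
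\item If $gKg^{-1}\leq K$ for some $g\in G$, then $gKg^{-1}=K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be a finite generating set of $C$. For large $r$, the set
\[ \Omega:=\{x\in X\mid d(x,sx)\leq r,\ \forall s\in S\} \]
is nonempty, closed, convex and $K$--invariant. Let $Q\subseteq X$ be compact with $GQ=X$. As $h$ varies among the elements such that $hQ$ meets $\Omega$, the tuple $(h^{-1}sh)_{s\in S}$ takes finitely many values, by properness. This tuple determines the coset $Kh$, which proves part~(1).

For part~(2), choose $R$ so large that, for every $y\in\Omega$, the set
\[ S(y):=\{k\in K\mid d(y,ky)\leq R\} \]
generates $K$. The cardinality of $S(y)$ is uniformly bounded, so we can choose $y$ to maximise it. Let $y'$ be the nearest-point projection of $gy$ to $\Omega$. The projection is $1$--Lipschitz and $K$--equivariant, and $gKg^{-1}\leq K$. Therefore $gS(y)g^{-1}\subseteq S(y')$. By maximality these sets are equal, and so $gKg^{-1}$ contains a generating set of $K$.
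\end{proof}

\subsection{Splittings and groupoids}\label{sub:groupoids}

The group $\mc{A}(T)$ only depends on the vertex-stabilisers of $T$. Thus, the next observation allows us to assume in Theorems~\ref{thm:A} and~\ref{thm:B} that edge groups are finitely generated.

\begin{lem}\label{lem:unfold}
If a finitely presented group has a splitting with finitely generated vertex groups, then it has one with the same vertex groups and finitely generated edge groups.
\end{lem}
\begin{proof}
Replacing all edge groups by the trivial group, we obtain a graph of groups with finitely generated fundamental group. Our group is its quotient by the edge relations, and finitely many of these suffice. Replace each edge group by the subgroup generated by the elements appearing in these finitely many relations.
\end{proof}

We will use the fundamental groupoid of a graph of groups \cite{Hig76} in the following form. Let $H\acts T$ be a splitting of a group $H$, and let $V$ be a set of representatives of the orbits of vertices. The groupoid $\mc{G}$ has object set $V$. Its arrows from $u$ to $v$ are the triples $(u,g,v)$ with $g\in H$, and
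\[ (u,g,v)(v,h,w)=(u,gh,w). \]
We say that $(u,g,v)$ \emph{crosses} the edges of the geodesic $[u,gv]\subseteq T$. The group of loops at each object $v$ is a copy of $H$, and we refer to the stabiliser $H_v$ in this copy as a \emph{vertex group} of $\mc{G}$.

Orient the edges of $T$ equivariantly. Let $E$ be a set of representatives of the orbits of edges, chosen so that each $e\in E$ starts at some $u\in V$. Write the terminal vertex of $e$ as $t_ev$ with $v\in V$, and set $\e:=(u,t_e,v)$. We view the stabiliser $H_e$ and its centraliser as groups of loops at $u$.

For $A\subseteq E$, let $\mc{G}_A$ be the subgroupoid of arrows that only cross edges in the orbits of $A$. By Bass--Serre theory \cite{Ser80}, $\mc{G}_A$ is generated by the vertex groups and the arrows $\e$ with $e\in A$. The defining relations are those of the vertex groups, together with
\begin{equation}\label{eq:relations}
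\e^{-1}(u,c,u)\,\e=(v,t_e^{-1}ct_e,v) \qquad (e\in A,\ c\in H_e).
\end{equation}

\begin{defn}
An endomorphism of $\mc{G}_A$ is \emph{based} if it is the identity on all objects and all vertex groups. We denote by $\mc{B}(\mc{G}_A)$ the group of based automorphisms.
\end{defn}

By \eqref{eq:relations}, the based endomorphisms of $\mc{G}_A$ are precisely the substitutions
\begin{equation}\label{eq:substitution}
\e\mapsto z_e\e \qquad (e\in A),
\end{equation}
where $z_e$ is any loop in $\mc{G}_A$ that centralises $H_e$. When $A=E$ and each $z_e$ lies in a vertex group, the substitution is invertible, and the resulting outer automorphism of $H$ is a \emph{Dehn twist} of $T$. Simultaneous twists at both ends of an edge are included by subdividing the edge.

\begin{lem}\label{lem:exact}
There is an exact sequence
\[ 1\ra\Big(\prod_{v\in V}Z_H(H_v)\Big)\big/Z(H)\ra\mc{B}(\mc{G})\ra\mc{A}(T)\ra 1 . \]
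\end{lem}
\begin{proof}
The automorphisms of $\mc{G}$ fixing all objects are the maps
\[ (u,g,v)\mapsto(u,a_u^{-1}\varphi(g)a_v,v) \]
with $\varphi\in\Aut(H)$ and $a_v\in H$. The outer class of $\varphi$ is well-defined. Such a map is based if and only if $\varphi$ agrees on each $H_v$ with conjugation by $a_v$. Thus $\mc{B}(\mc{G})$ maps onto $\mc{A}(T)$. An element of the kernel can be written with $\varphi=\mathrm{id}$ and $a_v\in Z_H(H_v)$, uniquely up to multiplying all the $a_v$ by one central element.
\end{proof}

\subsection{Free products}

In this subsection, $P\acts S_0$ is a splitting with trivial edge-stabilisers and no global fixed point, and $\mc{P}$ is its groupoid.

\begin{prop}\label{prop:free_finiteness}
If $P$ is of type $F_\infty$ and its abelian subgroups are finitely generated, then $\mc{B}(\mc{P})$ is of type $F_\infty$.
\end{prop}
\begin{proof}
Let $P_1,\dots,P_k$ represent the conjugacy classes of nontrivial vertex groups. They are retracts of $P$, hence of type $F_\infty$. The group $\mc{A}(S_0)$ acts on the spine of the outer space of $P$ relative to the $P_j$. This complex is contractible, it has finitely many orbits of simplices, and each simplex-stabiliser is virtually a product $\prod_jP_j^{n_j}/Z(P_j)$ with $n_j\geq 1$; see \cite{GL07a,GL07b} and \cite{Lev05}. These stabilisers are of type $F_\infty$, hence so is $\mc{A}(S_0)$ by Brown's criterion \cite{Bro87}.

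The centraliser in $P$ of a vertex group is either its centre or, if the vertex group is trivial, the whole of $P$. We conclude by Lemma~\ref{lem:exact}.
\end{proof}

The next statement records what we need from relative train tracks. These are due to Bestvina and Handel \cite{BH92}; for free products see \cite{CT94,FM15,Lym22}.

\begin{prop}\label{prop:rtt}
Suppose that $P$ is finitely generated and that $\psi\in\Aut(P)$ preserves the conjugacy class of each vertex group. There are a splitting $P\acts S$, with trivial edge-stabilisers and the same nontrivial vertex-stabilisers as $S_0$, and a map $\tau\colon S\ra S$ with the following properties.
\begin{enumerate}
\item The map $\tau$ takes vertices to vertices and edges to edge paths, and $\tau(gx)=\psi(g)\tau(x)$ for all $g\in P$ and $x\in S$.
\item If the transition matrix of $\tau$ has spectral radius $\lambda>1$, then some $g\in P$ satisfies $\ell_S(\psi^n(g))\succeq\lambda^n$.
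\end{enumerate}
\end{prop}
\begin{proof}
Take a relative train track map. If $\lambda>1$, consider a stratum with Perron--Frobenius eigenvalue $\lambda$, and an edge in it. A high tightened iterate of this edge is legal for the stratum, and crosses two coherently oriented translates of one edge of the stratum. The element $g$ taking the first translate to the second is hyperbolic, and its axis is again legal for the stratum. Hence no edges of the stratum cancel when we iterate $\tau$ on this axis, as in \cite[Lemma~5.8]{BH92}.
\end{proof}

\section{Ordering the edges}\label{sect:blocks}

Let $G\acts T$ be a splitting of our CAT(0) group with finitely generated edge groups, and let $\mc{G}$ be its groupoid. For an edge $\eps\subseteq T$, set
\[ K_\eps:=Z_G(G_\eps). \]
This group is finitely generated by Lemma~\ref{lem:centralisers}(1).

\subsection{Blocks}

The \emph{core} $Y(K)\subseteq T$ of a finitely generated subgroup $K\leq G$ is its fixed subtree if $K$ is elliptic. Otherwise it is the minimal $K$--invariant subtree, on which $K$ acts cocompactly.

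\begin{defn}
The \emph{depth} $\delta(\eps)$ of an edge is the distance from its midpoint to $Y(K_\eps)$. The edge $\eps$ is \emph{essential} if $\delta(\eps)=0$ and $K_\eps$ is not elliptic. An edge $\eps'$ \emph{precedes} $\eps$ if one of the following holds:
\begin{itemize}
\item $K_{\eps'}$ is conjugate to a proper subgroup of $K_\eps$;
\item $K_{\eps'}$ is conjugate to $K_\eps$ and $\delta(\eps')<\delta(\eps)$.
\end{itemize}
\end{defn}

These notions only depend on the orbits of the edges. Precedence is transitive, and it is irreflexive by Lemma~\ref{lem:centralisers}(2). Thus it is a strict partial order on the finite set of orbits of edges.

\begin{lem}\label{lem:precede}
Let $\eps$ be an edge. Set $K:=K_\eps$ and $Y:=Y(K)$.
\begin{enumerate}
\item If $\eps$ is not essential, then it has an endpoint $u$ such that, for every $z\in K$, all edges of $[u,zu]$ precede $\eps$.
\item If $\eps$ is essential, then $G_\eps$ is the pointwise stabiliser of $Y$. Every edge $\eps'\subseteq Y$ either precedes $\eps$, or is essential with $K_{\eps'}=K$.
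\end{enumerate}
\end{lem}
\begin{proof}
The subtree $\Fix(G_\eps)$ is $K$--invariant. Hence it meets $Y$, and it contains $Y$ if $K$ is not elliptic. Moreover, every edge $\eps'\subseteq\Fix(G_\eps)$ satisfies $K_{\eps'}\leq K$. Part~(2) follows at once.

For part~(1), suppose first that $\eps\subseteq Y$. Then $K$ is elliptic and fixes $\eps$, and there is nothing to prove. Otherwise, let $u$ be the endpoint of $\eps$ nearest to $Y$, and let $q$ be its projection to $Y$. For $z\in K$, we have
\[ [u,zu]\subseteq[u,q]\cup[q,zq]\cup z[q,u]\subseteq\Fix(G_\eps). \]
The midpoint of each edge $\eps'$ in this union is at distance $<\delta(\eps)$ from $Y$. Thus, either $K_{\eps'}\lneq K$, or $K_{\eps'}=K$ and $\delta(\eps')<\delta(\eps)$.
\end{proof}

We orient each inessential edge so that it starts at the endpoint given by Lemma~\ref{lem:precede}(1). We then partition $E$ into \emph{blocks}. Each inessential edge forms a block by itself, and two essential edges lie in the same block if their groups $K_e$ are conjugate.

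Edges in one block have the same predecessors and successors. So we can list the blocks as $E_1,\dots,E_m$ in such a way that the predecessors of the edges in $E_i$ lie in the orbits of $E_1\cup\dots\cup E_{i-1}$. Set $\mc{G}_i:=\mc{G}_{E_1\cup\dots\cup E_i}$. Thus $\mc{G}_m=\mc{G}$, while $\mc{G}_0$ is the disjoint union of the vertex groups.

\begin{prop}\label{prop:triangular}
For $e\in E_i$, we have $K_e\subseteq\mc{G}_i$. If $e$ is inessential, we have $K_e\subseteq\mc{G}_{i-1}$. Consequently, for $i\leq j$, every element of $\mc{B}(\mc{G}_j)$ restricts to an element of $\mc{B}(\mc{G}_i)$.
\end{prop}
\begin{proof}
The first two statements are a reformulation of Lemma~\ref{lem:precede}. In view of \eqref{eq:substitution}, they imply that every based endomorphism of $\mc{G}_j$ maps $\mc{G}_i$ into itself. Apply this to an automorphism and to its inverse.
\end{proof}

\subsection{Essential blocks}\label{sub:essential}

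Fix an essential block $E_i$. Let $K$ be the group $K_e$ for one of its edges, let $Y:=Y(K)$, and let $C$ be the pointwise stabiliser of $Y$. We call an edge $\eps\subseteq Y$ a \emph{top edge} if $K_\eps=K$.

By Lemma~\ref{lem:precede}(2), all top edges have stabiliser $C$. In particular, $C$ is finitely generated and $K=Z_G(C)$. All other edges of $Y$ precede the top edges. Each orbit in the block $E_i$ contains a top edge.

Let $N$ be the normaliser of $C$ in $G$. It normalises $K$, so it preserves $Y$ and the set of top edges. An element of $G$ taking a top edge to a top edge lies in $N$. Hence $N$--orbits of top edges are in bijection with $E_i$. Collapsing all other edges of $Y$, we obtain a splitting
\[ N\acts\overline Y \]
with no global fixed point, in which every edge-stabiliser is $C$. Set $P:=N/C$.

\begin{lem}\label{lem:P}
The subgroup $KC$ has finite index in $N$. The group $P$ is of type $F_\infty$, and its abelian subgroups are finitely generated.
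\end{lem}
\begin{proof}
The group $P$ acts freely on the edges of $\overline Y$, and its subgroup $KC/C$ acts with finitely many orbits. So this subgroup has finite index. It is isomorphic to $K/Z(C)$, where $Z(C)=K\cap C$ is finitely generated and central in $K$. Thus it is of type $F_\infty$. Each of its abelian subgroups has nilpotent, hence finitely generated, preimage in $K$.
\end{proof}

Let $\mc{N}$ be the groupoid of $N\acts\overline Y$, with edges oriented as in $T$. For each object $y$ of $\mc{N}$, choose a vertex of $Y$ that collapses to $y$, and write it as $h_yv_y$ with $h_y\in G$ and $v_y\in V$. Define a functor
\[ \iota\colon\mc{N}\ra\mc{G},\qquad \iota(y,g,y'):=(v_y,\,h_y^{-1}gh_{y'},\,v_{y'}). \]
It is injective on the set of arrows between any two given objects. We write $C_y$ for the image under $\iota$ of the copy of $C$ at $y$.

\begin{lem}\label{lem:iota}
The functor $\iota$ takes values in $\mc{G}_i$ and has the following properties.
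\begin{enumerate}
\item Each $C_y$ is contained in a vertex group of $\mc{G}$. The image of the set of arrows from $y$ to $y'$ is the set of all arrows $x$ from $v_y$ to $v_{y'}$ such that $x^{-1}C_yx=C_{y'}$.
\item A loop at $y$ lies in the vertex group $N_y$ if and only if its image lies in $\mc{G}_{i-1}$.
\item The groupoid $\mc{G}_i$ is obtained from $\mc{G}_{i-1}$ by adjoining the images $\iota(\f)$ of the edge arrows of $\mc{N}$, subject only to the relations
\[ \iota(\f)^{-1}\iota(c)\iota(\f)=\iota(\f^{-1}c\f) \qquad (c\in C). \]
\end{enumerate}
\end{lem}
\begin{proof}
Part~(1) holds because $C$ fixes $Y$ and $N$ is its normaliser. The geodesic crossed by $\iota(y,g,y')$ is a translate of $[h_yv_y,gh_{y'}v_{y'}]\subseteq Y$, whose top edges are the edges of $[y,gy']\subseteq\overline Y$. This shows that $\iota$ takes values in $\mc{G}_i$, and it proves part~(2).

If $\f$ is the edge arrow starting at $y$ that corresponds to $e\in E_i$, the same observation gives $\iota(\f)=a\e b$ with $a,b\in\mc{G}_{i-1}$ and $aG_ea^{-1}=C_y$. Replacing each generator $\e$ by $\iota(\f)$ turns the relations \eqref{eq:relations} into those in part~(3).
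\end{proof}

\section{Finiteness properties}\label{sect:finiteness}

We keep the notation of Section~\ref{sect:blocks}. Let $D_i\leq\mc{B}(\mc{G}_i)$ be the subgroup of automorphisms that are the identity on $\mc{G}_{i-1}$. The following structure theorem is the main step towards Theorem~\ref{thm:A}.

\begin{thm}\label{thm:structure}
For $1\leq i\leq m$, we have $\mc{B}(\mc{G}_i)\cong D_i\rtimes\mc{B}(\mc{G}_{i-1})$.
\begin{enumerate}
\item If $E_i=\{e\}$ is inessential, then $D_i\cong K_e$.
\item If $E_i$ is essential, let $\mc{P}$ be the groupoid of the free splitting $P\acts\overline Y$ from Section~\ref{sub:essential}. Then there is an exact sequence
\[ 1\ra Z(C)^{E_i}\ra D_i\ra\mc{B}(\mc{P}) \]
in which the last map has image of finite index.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:triangular} gives a restriction homomorphism $\mc{B}(\mc{G}_i)\ra\mc{B}(\mc{G}_{i-1})$ with kernel $D_i$. It has a section, which extends an automorphism by fixing the arrows $\e$ with $e\in E_i$.

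In case~(1), the based endomorphisms of $\mc{G}_i$ that fix $\mc{G}_{i-1}$ are the maps $\Phi_z\colon\e\mapsto z\e$ with $z\in K_e$. Since $K_e\subseteq\mc{G}_{i-1}$, they all fix $K_e$, and so $\Phi_z\Phi_{z'}=\Phi_{z'z}$. Thus they are all invertible, and $D_i\cong K_e$.

Consider case~(2). By Lemma~\ref{lem:iota}(3), the endomorphisms $\Phi$ of $\mc{G}_i$ that fix $\mc{G}_{i-1}$ are the substitutions $\iota(\f)\mapsto\iota(z_f\f)$, with arbitrary $z_f\in K$. The same tuples $(z_f)$ parametrise the based endomorphisms $\Psi\colon\f\mapsto z_f\f$ of $\mc{N}$. Corresponding maps satisfy $\Phi\iota=\iota\Psi$, by Lemma~\ref{lem:iota}(2). Since $\iota$ is injective on arrows with given endpoints, the correspondence is an isomorphism of monoids. Hence $D_i\cong\mc{B}(\mc{N})$.

Every based endomorphism of $\mc{N}$ fixes $C$, and so it descends to $\mc{P}$. It descends to the identity exactly when all the $z_f$ lie in $K\cap C=Z(C)$. These elements are fixed by based endomorphisms, so all such substitutions are invertible, and they form a group isomorphic to $Z(C)^{E_i}$. This gives the exact sequence.

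It remains to describe the image. Let $\pi\colon\mc{P}\ra N/KC$ be the functor that records the coset of an arrow. Its target is finite by Lemma~\ref{lem:P}, and $\mc{P}$ is finitely generated, so there are only finitely many functors $\mc{P}\ra N/KC$. Therefore the elements $\overline\Psi\in\mc{B}(\mc{P})$ with $\pi\overline\Psi=\pi$ form a subgroup of finite index.

For such an element, each loop $\overline\Psi(\f)\f^{-1}$ lies in $KC/C$. Hence $\overline\Psi$ lifts to a based endomorphism $\Psi$ of $\mc{N}$. Similarly, $\overline\Psi^{-1}$ lifts to some $\Psi'$. The compositions $\Psi\Psi'$ and $\Psi'\Psi$ descend to the identity, so they are invertible by the previous discussion. Thus $\Psi\in\mc{B}(\mc{N})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:unfold}, we can assume that edge groups are finitely generated. Each group $D_i$ in Theorem~\ref{thm:structure} is of type $F_\infty$. For inessential blocks, this is Lemma~\ref{lem:centralisers}(1). For essential blocks, it follows from Lemma~\ref{lem:P} and Proposition~\ref{prop:free_finiteness}. As $\mc{B}(\mc{G}_0)$ is trivial, we deduce that $\mc{B}(\mc{G})$ is of type $F_\infty$.

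The vertex groups are finitely generated, so their centralisers are of type $F_\infty$, and so is the kernel in Lemma~\ref{lem:exact}. Therefore the quotient $\mc{A}(T)$ is of type $F_\infty$.
\end{proof}

The next example shows why it matters that centralisers are taken in $G$ rather than in the vertex groups.

\begin{ex}\label{ex:twists}
Let $F,F'$ be free of rank two, and let $\chi\colon F\times F'\ra\Z$ send all four generators to $1$. Its kernel $W$ is finitely generated and not finitely presented. Choose a finitely generated non-abelian subgroup $C\leq W\cap F'$. The group $G:=(F\times F')\ast_C(C\times\Z)$ is CAT(0).

Writing $F\times F'=W\rtimes\Z$, we obtain a splitting $T$ with vertex groups $W$ and $C\times\Z$, with a loop at the first vertex and an edge carrying $C$. The centraliser $Z_W(C)=W\cap F$ is infinitely generated. However, $\mc{A}(T)$ contains the twists by all elements of $F$. The additional ones slide the edge around the loop.
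\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
We begin with part~(2). Vertex groups are finitely generated, by property~(FA). They fix no edges, so they are self-normalising, and they are precisely the maximal subgroups of $G$ with property~(FA). Hence a finite-index subgroup of $\Out(G)$ preserves each of their conjugacy classes. This subgroup maps to the finite group $\prod_v\Out(G_v)$ with kernel $\mc{A}(T)$. Now apply Theorem~\ref{thm:A} and Theorem~\ref{thm:B}, which is proved independently below. For the latter, note that roots of weak Perron numbers are weak Perron numbers.

For part~(1), we can assume that $G$ is not virtually $\Z^2$, as the statement is clear in that case. Let $T$ be a cyclic JSJ tree of $G$ \cite{RS97}; we use the following properties from \cite[Sections~5 and~6]{GL17}. Vertex groups are finitely generated, and the family of elliptic subgroups is $\Aut(G)$--invariant. A vertex group that is not universally elliptic is the fundamental group $Q$ of a compact hyperbolic surface. Its incident edge groups are peripheral, and its universally elliptic subgroups are precisely the peripheral ones.

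These surface groups $Q$ fix no edges, so they are self-normalising. They are the maximal elliptic subgroups that are not universally elliptic. Thus, a finite-index subgroup of $\Mod(G)$ preserves each of their conjugacy classes. Restriction maps this subgroup to the product of the mapping class groups of the surfaces, with kernel $\mc{A}(T)$.

The image has finite index. Indeed, a homeomorphism fixing the boundary of a surface extends to an automorphism of $G$ that is a conjugation on every other vertex group \cite{Lev05}. Mapping class groups of compact surfaces are of type $F_\infty$ \cite{Iva87}, and we conclude by Theorem~\ref{thm:A}.
\end{proof}

\section{Growth}\label{sect:growth}

\subsection{Stretch factors}

Fix a word length $|\cdot|$ on $G$. For the groupoid of a splitting of any subgroup of $G$, we set $|(u,g,v)|:=|g|$. We stress that lengths are always computed in $G$.

Given a functor $\Theta$ from such a groupoid to itself and a number $\nu\geq 1$, we say that an arrow $x$ is \emph{$\nu$--bounded} if $|\Theta^n(x)|\preceq n^p\nu^n$ for some $p\in\N$. Products and inverses of $\nu$--bounded arrows are $\nu$--bounded. We use the same terminology for automorphisms of subgroups of $G$.

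\begin{lem}\label{lem:sums}
\begin{enumerate}
\item If $\Theta$ fixes all objects and $\Theta(x)=wx$ for a $\nu$--bounded loop $w$, then $x$ is $\nu$--bounded.
\item If all elements of $H\leq G$ are $\nu$--bounded under $\theta\in\Aut(H)$, then the same holds under any automorphism in the outer class of $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
In part~(1), we have $\Theta^n(x)=\Theta^{n-1}(w)\cdots\Theta(w)wx$. In part~(2), if $\theta'(g)=w\theta(g)w^{-1}$, then $(\theta')^n(g)$ is the conjugate of $\theta^n(g)$ by $w\theta(w)\cdots\theta^{n-1}(w)$. In both cases, the exponent $p$ increases by at most one.
\end{proof}

We return to the setting of Section~\ref{sect:blocks}. Let $\Phi\in\mc{B}(\mc{G})$ represent $\phi\in\mc{A}(T)$.

\begin{prop}\label{prop:growth_block}
Let $E_i$ be an essential block, and suppose that all arrows of $\mc{G}_{i-1}$ are $\mu$--bounded under $\Phi$. There is a weak Perron number $\lambda_i$ such that:
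\begin{enumerate}
\item all arrows of $\mc{G}_i$ are $\max\{\lambda_i,\mu\}$--bounded;
\item if $\lambda_i>1$, then some $g\in K$ satisfies $\|\phi^n(g)\|\succeq\lambda_i^n$, and $K/Z(C)$ is a nontrivial free product.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\Phi$ fixes each $C_y$ pointwise. By Lemma~\ref{lem:iota}(1), there is an automorphism $\Psi$ of $\mc{N}$ that fixes all objects and satisfies $\Phi\iota=\iota\Psi$. By Lemma~\ref{lem:iota}(2), it preserves each vertex group $N_y$, and the elements of $N_y$ are $\mu$--bounded under $\Psi$.

Let $\psi\in\Aut(N)$ be the action of $\Psi$ on the loops at an object $y_0$. This is the restriction of a representative of $\phi$. It fixes $C$ pointwise and it preserves the conjugacy class of each $N_y$. Apply Proposition~\ref{prop:rtt} to the induced automorphism of $P$, obtaining $\tau\colon S\ra S$ with transition matrix $M$. Let $\lambda_i$ be the maximum of $1$ and the spectral radius of $M$. This is a weak Perron number, as $M$ is a non-negative integer matrix. Set $\nu:=\max\{\lambda_i,\mu\}$.

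View $S$ as a splitting of $N$, and let $\mc{S}$ be its groupoid. For each object $s$, write $\tau(s)=k_ss^+$, where $k_s\in N$ and $s^+$ is an object. Define a functor $\Theta\colon\mc{S}\ra\mc{S}$ by
\[ \Theta(s,g,r):=(s^+,\,k_s^{-1}\psi(g)k_r,\,r^+). \]
It maps vertex groups into vertex groups. It takes each edge arrow to a product of edge arrows, counted by $M$, and of elements of vertex groups. Let $\Sigma$ be the finite set of vertex-group elements that appear in these products.

\smallskip
{\bf Claim.} \emph{All elements of the vertex groups of $\mc{S}$ are $\mu$--bounded under $\Theta$.}

\smallskip\noindent
\emph{Proof of claim.}
Let $N_s$ be a vertex group. Suppose that $N_s=C$. Since $\psi$ fixes $C$, which is normal in $N$, the functor $\Theta^n$ conjugates each $c\in C$ by a product of $n$ elements of a finite set. So $|\Theta^n(c)|\preceq n$.

Otherwise, $s$ is the only vertex fixed by $N_s$. Then $N_s$ is self-normalising in $N$ and conjugate to some $N_y$, and $s^+=s$. Conjugating by a fixed element, we identify $N_s$ with $N_y$. Now $\Theta|_{N_y}$ and $\Psi|_{N_y}$ are both restrictions of automorphisms in the outer class of $\psi$. Hence they differ by an inner automorphism of $N_y$, and Lemma~\ref{lem:sums}(2) applies.
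\hfill$\blacksquare$

\smallskip
Let $x$ be an edge arrow of $\mc{S}$. By induction on $n$, the arrow $\Theta^n(x)$ is a product of $O(\|M^n\|)$ edge arrows and, for each $0\leq j<n$, of $O(\|M^{n-1-j}\|)$ elements of $\Theta^j(\Sigma)$. We have $\|M^n\|\preceq n^q\lambda_i^n$ for some $q$. Together with the claim, this shows that $x$ is $\nu$--bounded, and hence so are all arrows of $\mc{S}$.

Some power $\Theta^k$ fixes an object, and it acts on the loops there as an automorphism in the outer class of $\psi^k$. By Lemma~\ref{lem:sums}(2), all elements of $N$ are $\nu^k$--bounded under $\psi^k$, and so they are $\nu$--bounded under $\psi$. By Lemma~\ref{lem:sums}(1), all arrows of $\mc{N}$ starting at $y_0$ are $\nu$--bounded under $\Psi$, and these generate $\mc{N}$. Part~(1) now follows from Lemma~\ref{lem:iota}(3).

Suppose that $\lambda_i>1$, and choose $g\in N$ with $\ell_S(\psi^n(g))\succeq\lambda_i^n$. Replacing $g$ with a power, we can assume that $g\in KC$. Since $C$ acts trivially on $S$, we can even assume that $g\in K$. The trees $S$ and $\overline Y$ have the same elliptic subgroups, so there is an equivariant Lipschitz map $\overline Y\ra S$. Consequently
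\[ \lambda_i^n\preceq\ell_{\overline Y}(\psi^n(g))\leq\ell_T(\psi^n(g))\preceq\|\phi^n(g)\|. \]
Finally, $K/Z(C)$ acts on $\overline Y$ with trivial edge-stabilisers and no fixed point. It is not cyclic because $\lambda_i>1$, so it is a nontrivial free product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:unfold}, we can assume that edge groups are finitely generated. Define $\lambda_i$ by Proposition~\ref{prop:growth_block} for essential blocks, and set $\lambda_i:=1$ for the others.

We show by induction that the arrows of $\mc{G}_i$ are $\max\{1,\lambda_1,\dots,\lambda_i\}$--bounded. The arrows of $\mc{G}_0$ are fixed. For an essential block, the inductive step is Proposition~\ref{prop:growth_block}(1). For an inessential block $\{e\}$, we have $\Phi(\e)=z\e$ with $z\in\mc{G}_{i-1}$, and we use Lemma~\ref{lem:sums}(1).

Let $\lambda$ be the largest of $1,\lambda_1,\dots,\lambda_m$. Considering the loops at one object, we obtain a representative of $\phi$ under which all elements of $G$ are $\lambda$--bounded. The exponent $p$ is uniform because $G$ is finitely generated. If $\lambda>1$, Proposition~\ref{prop:growth_block}(2) provides the element in part~(3). In particular, $\lambda$ is the stretch factor of $\phi$.
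\end{proof}

\subsection{Dehn twists}

We now let $T$ be an arbitrary splitting of $G$. The idea is to show that translation length is, up to a bounded error, a convex function of the amount of twisting.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\phi$ be given by the substitution $\e\mapsto z_e\e$, where $z_e$ lies in a vertex group and centralises $G_e$. For an edge $\eps=he$ of $T$, the element $z_\eps:=hz_eh^{-1}$ is well-defined and centralises $G_\eps$.

Conjugacy classes that are elliptic in $T$ are fixed by $\phi$, so let $g$ be hyperbolic. After conjugating, we can assume that its axis contains a vertex $u\in V$. Let $\eps_1,\dots,\eps_k$ be the edges of $[u,gu]$, in order. Set $y_j:=z_{\eps_j}^{\pm1}$, with the sign given by the direction in which $\eps_j$ is crossed.

Fix $n$ and write $w_j:=y_1^n\cdots y_j^n$, with $w_0:=1$. Applying the substitution $n$ times to the normal form of $(u,g,u)$, we see that $\phi^n(g)$ is represented by
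\[ g_n:=w_kg. \]
The new normal form is still cyclically reduced, because $z_e$ centralises $G_e$. Thus, a fundamental domain for the axis of $g_n$ in $T$ consists of the edges $u_1\eps_1,\dots,u_k\eps_k$, where $u_j\in\{w_{j-1},w_j\}$.

Let $W_j:=\Min(y_j)\subseteq X$. This set is nonempty, convex, and invariant under $y_j$ and $G_{\eps_j}$. In particular, $u_jW_j=w_{j-1}W_j$. If $y_j$ is a hyperbolic isometry, then $W_j$ splits as a product with $\R$, and $y_j$ translates the $\R$--factor \cite[II.6.8]{BH99}. So $y_j^t$ is defined on $W_j$ for all $t\in\R$. If $y_j$ is elliptic, we let $y_j^t$ be the identity of $W_j$. Consider
\[ L(t):=\inf\Big\{\sum_{j=1}^kd(y_j^{-t}x_j,x_{j+1})\ \Big|\ x_j\in W_j \text{ for } j\leq k,\ x_{k+1}=gx_1\Big\}. \]
The sum is a convex function on $\R\times W_1\times\dots\times W_k$. Hence $L$ is convex, and it is Lipschitz in $t$. Setting $p_j:=w_{j-1}x_j$, we see that $L(n)$ is the infimum of the lengths of the broken geodesics
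\[ p_1,\ p_2,\ \dots,\ p_k,\ g_np_1 \qquad\text{with } p_j\in u_jW_j. \]
In particular, $\ell_X(g_n)\leq L(n)$.

\smallskip
{\bf Claim.} \emph{There is $R$, independent of $n$, such that $L(n)\leq\ell_X(g_n)+2kR$.}

\smallskip\noindent
\emph{Proof of claim.}
Choose $x_0\in X$ and $D>0$ such that $Gx_0$ is $D$--dense. Let $\gamma\colon\R\ra X$ be an axis of $g_n$. Set $\ell:=\ell_X(g_n)$ and $b:=\lceil\ell\rceil$. Choose elements $h_a\in G$, for $a\in\Z$, such that
\[ d\big(h_ax_0,\gamma(a\ell/b)\big)\leq D, \qquad h_{a+b}=g_nh_a. \]
The elements $h_a^{-1}h_{a+1}$ lie in a finite set independent of $n$.

The segments $[h_au,h_{a+1}u]$ concatenate to a $g_n$--periodic path in $T$, which crosses every edge of the axis of $g_n$. Let $a_j$ be the least index of a segment crossing $u_j\eps_j$. Then $a_1\leq\dots\leq a_k\leq a_1+b$.

The edge $h_{a_j}^{-1}u_j\eps_j$ lies in a finite set independent of $n$. Since $W_j$ is $G_{\eps_j}$--invariant, this edge determines the set $h_{a_j}^{-1}u_jW_j$, which is therefore at uniformly bounded distance from $x_0$. Thus there are points $p_j\in u_jW_j$ within a uniform distance $R$ of $\gamma(a_j\ell/b)$. The resulting broken geodesic has length at most $\ell+2kR$.
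\hfill$\blacksquare$

\smallskip
A non-negative, convex, Lipschitz function on $[0,+\infty)$ is either bounded or grows linearly. As $1+\|\phi^n(g)\|$ is bi-Lipschitz equivalent to $1+\ell_X(g_n)$, the theorem follows.
\end{proof}

\end{document}
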